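\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Kbar}{\bar{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

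\title[Canonical subgroups via determinants]{Canonical subgroups via determinants of formal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a Barsotti-Tate group over a complete discrete valuation ring of mixed characteristic $(0,p)$ we attach a one-dimensional formal group, its determinant. We show that its finite subgroups classify the lifts of large degree of the iterated Frobenius kernels, with no assumption on the Hodge height. It follows that the kernel of $F^n$ lifts over a finite extension, with the congruence and the group structure of a canonical subgroup, whenever the Hodge height is less than $1/p^{n-1}$. We count these lifts, determine exactly when there is only one, and prove that the bound is optimal for every $p$ and $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a prime $p$, possibly $2$, and a complete discrete valuation field $K$ of mixed characteristic $(0,p)$ with residue field $k$. We write $\bC$ for the completion of an algebraic closure $\Kbar$ and $v$ for the valuation with $v(p)=1$. For a valued field $L$, we denote by $\fm_L$ the maximal ideal of $\cO_L$ and by $\fm_L^{\geq s}$ the set of elements of valuation at least $s$. ``Modulo $p^s$'' means ``over $\cO_L/\fm_L^{\geq s}$''.

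The theory of canonical subgroups is concerned with lifting the kernel of the iterated Frobenius $F^n$ to characteristic zero. It was created by Lubin and Katz in dimension one (\cite{Ka}, \cite{Lu}), and extended to higher dimension and level by Fargues (\cite{Fa}) and Rabinoff (\cite{Ra}), among others. Let $\cG$ be a truncated Barsotti-Tate group of level $n$, dimension $d$ and Hodge height $w$ over $\cO_K$. Hattori (\cite{Ha1}, \cite[Theorem 1.1]{Ha2}) proved that if
\begin{equation}\label{katz}
w<1/(p^{n-2}(p+1)),
\end{equation}
then $\cG$ has a canonical subgroup which agrees with $\Ker(F^n)$ modulo $p^{1-p^{n-1}w}$. He showed that its points form a free $\bZ/p^n\bZ$-module if $w<(p-1)/(p^n-1)$. Later work has refined its properties (\cite{Ha3}, \cite{Bi}) and allowed more general bases and structure groups (\cite{Sc}, \cite{Na}), always within the range (\ref{katz}).

The congruence in Hattori's theorem is meaningful as long as $w<1/p^{n-1}$. We prove that a lift exists in the whole of this range, and that for each larger $w$ there may be no lift at all. Both results come from a reduction to dimension one.

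We need some notation. A finite subgroup $H$ of $\cG(\cO_{\Kbar})$ is identified with its scheme-theoretic closure over the integers of any field over which it is defined. Its degree is $\deg(H)=\sum v(a_i)$, where $\omega_H\simeq\bigoplus\cO/(a_i)$. The degree is additive in exact sequences, and $\deg(H)+\deg(H^\vee)=\log_p|H|$. The Hodge height $w\in[0,1]$ is the truncated valuation of the determinant of the Verschiebung on the Lie algebra of $\cG$ modulo $p$. It is invariant under Cartier duality (\cite{Fa}), so it agrees with the Hodge height of \cite{Ha2}. For $w<1/p^{n-1}$, we call a subgroup $C\subseteq\cG(\cO_{\Kbar})$ \emph{semi-canonical} if
\[
C\simeq(\bZ/p^n\bZ)^d\quad\text{and}\quad\deg(C[p^i]/C[p^{i-1}])\geq d-p^{i-1}w\quad(1\leq i\leq n).
\]

Let $\Gamma$ be a Barsotti-Tate group of dimension $d\geq1$ over $\cO_K$. In $p$-typical coordinates $X_1,\ldots,X_d$, the logarithm of its formal group is $\sum_{m\geq0}p^{-m}A_m\,{}^t(X_1^{p^m},\ldots,X_d^{p^m})$ with $A_m\in M_d(\cO_K)$ and $A_0=1$. We shall see that
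\begin{equation}\label{logdet}
\sum_{m\geq0}p^{-m}\det(A_m)X^{p^m}
\end{equation}
is the logarithm of a one-dimensional formal group $\det\Gamma$ over $\cO_K$, possibly of infinite height. Let $w_j\in[0,\infty]$ be the valuation of the coefficient of $X^{p^j}$ in its multiplication by $p$. For a truncated group $\cG$, we define $w_j$ by extending $K$ so that $k$ is perfect and choosing $\Gamma$ with $\Gamma[p^n]\simeq\cG$ (\cite[Th\'eor\`eme 4.4]{Il}). Any choice may be used in our main theorem.

\begin{thm}\label{main}
Let $\cG$ be a truncated Barsotti-Tate group over $\cO_K$ of level $n$, height $h$ and dimension $d$, where $0<d<h$. Assume that its Hodge height satisfies $w<1/p^{n-1}$.
\begin{enumerate}
\item $\cG$ has a semi-canonical subgroup. Every such subgroup $C$ has the following properties.
\begin{enumerate}[(a)]
\item $C$ agrees with $\Ker(F^n)$ modulo $p^{1-p^{n-1}w}$.
\item $\deg(\cG/C)\leq w(p^n-1)/(p-1)$.
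\item The orthogonal $C^\bot$ is a semi-canonical subgroup of $\cG^\vee$.
\item $C[p^i]$ is the level $i$ canonical subgroup of \cite{Ha2} for $i<n$, and also for $i=n$ if \textup{(\ref{katz})} holds.
\item If an isomorphism $\cG\simeq\cG^\vee$ induces an alternating pairing on $\cG(\cO_{\Kbar})$, then $C=C^\bot$.
\end{enumerate}
\item Let $r$ be the largest $j\geq0$ at which $w_j+p^j(p^{1-n}-w)/(p-1)$ is minimal. Then $1\leq r\leq\max(d,h-d)+1$. The number of semi-canonical subgroups is $(p^r-1)/(p-1)$ if $n=1$, and $p^{r-1}$ if $n\geq2$. Each is defined over an extension of $K$ of degree at most this number.
\item The semi-canonical subgroup is unique if and only if
\begin{equation}\label{crit}
(p^j-1)w<(p-1)w_j+(p^j-p)/p^{n-1}\quad\text{for all }j\geq2.
\end{equation}
In this case it is defined over $\cO_K$, and equality holds in \textup{(b)}.
\end{enumerate}
\end{thm}

Replacing every $w_j$ in (\ref{crit}) by $0$ gives exactly (\ref{katz}). An extension of $K$ cannot be avoided in general: for an elliptic curve with $p/(p+1)<w<1$, every subgroup of order $p$ has degree $1/(p+1)$, which need not lie in $v(K^\times)$. We make no assertion about the ramification filtrations and Hodge-Tate maps which are also treated in \cite{Ha2}.

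The bound cannot be improved, even if we ask only for a congruence modulo the maximal ideal and put no condition on the group structure or the degree.

\begin{thm}\label{sharp}
Let $2\leq d\leq h-2$ and let $w\in(0,1]$ be rational. There are a field $K$ and a Barsotti-Tate group $\Gamma$ over $\cO_K$ of height $h$, dimension $d$ and Hodge height $w$ with the following property. For every $n$ with $w\geq1/p^{n-1}$, no finite subgroup of $\Gamma(\cO_{\Kbar})$ has special fiber $\Ker(F^n)$.
\end{thm}

The condition on $d$ is necessary. For $d=1$, every connected subgroup of order $p^n$ has special fiber $\Ker(F^n)$, and the case $d=h-1$ is dual.

We now state the reduction to dimension one, which holds for every value of $w$. A \emph{Frobenius chain} of length $n$ in $\Gamma$ is a sequence of subgroups $0=H_0\subset\cdots\subset H_n$ of $\Gamma(\cO_{\Kbar})$ such that, for all $i$,
\[
H_i/H_{i-1}\simeq(\bZ/p\bZ)^d\quad\text{and}\quad\delta_i:=\deg(H_i/H_{i-1})-(d-1)>0.
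\]

\begin{thm}\label{classify}
Let $\Gamma$ be a Barsotti-Tate group of dimension $d\geq1$ over $\cO_K$ and put $\Lambda=\det\Gamma$. There is a Galois equivariant bijection between the Frobenius chains of length $n$ in $\Gamma$ and the chains $0=Z_0\subset\cdots\subset Z_n$ of subgroups of $\Lambda(\fm_{\Kbar})$ with $|Z_i|=p^i$. It has the following properties.
\begin{enumerate}
\item $\det(\Gamma/H_i)\simeq\Lambda/Z_i$ and $\delta_i=\sum_{z\in Z_i\setminus Z_{i-1}}v(z)$.
\item $H_n\simeq(\bZ/p^n\bZ)^d$ if and only if $Z_n$ is cyclic.
\item $H_n$ agrees with $\Ker(F^n)$ modulo $p^{\min_i\delta_i}$.
\end{enumerate}
\end{thm}

As in \cite{Ha1} and \cite{Ha2}, we describe subgroups of $\Gamma[p]$ by Frobenius-stable submodules of a module over a valuation ring of characteristic $p$. Instead of finding such a submodule by successive approximation, we show that a $p$-torsion point of $\Lambda$ gives a vector in the $d$-th exterior power which automatically satisfies the Pl\"ucker relations. The usual induction on the level requires the Hodge height of each quotient, and this is no longer controlled outside the range (\ref{katz}). The formula $\det(\Gamma/H)\simeq\Lambda/Z$ takes its place, and Theorem \ref{main} then follows from Lubin's Newton polygon method. For Theorem \ref{sharp}, we use Theorem \ref{classify} to pass to an isogenous group with torsion-free determinant, and then compare crystalline periods.

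The determinant is modeled on the top formal group of Artin and Mazur (\cite{AM}), and its construction is an alternating version of the tensor product of Cartier modules (see \cite[Subsection 4.2]{AN}). The use of the logarithm of a display to study canonical subgroups goes back to \cite{Ra}, and their characterization by the degree to \cite{Fa} and \cite{Bi}.

\section{Determinants of formal groups}\label{formal}

We first recall Cartier theory (\cite{Zi1}) over $\cO=\cO_K$ or $\cO_\bC$. Let $\cF$ be a commutative formal Lie group over $\cO$ with Lie algebra $\ft$. The logarithm of a $p$-typical curve $\gamma$ on $\cF$ is $\sum p^{-m}\gamma_mX^{p^m}$ with $\gamma_m\in\ft$. This embeds the Cartier module $M(\cF)$ in $\ft^\bN$, with
\[
(F\gamma)_m=\gamma_{m+1},\qquad(V\gamma)_m=p\gamma_{m-1},\qquad(a\gamma)_m=a^{(m)}\gamma_m.
\]
Here $\gamma_{-1}=0$, and $a^{(m)}$ is the $m$-th ghost component of $a\in W(\cO)$.

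By Cartier's theorem, a subgroup $M\subseteq\ft^\bN$ arises in this way if and only if it is stable under $F$, $W(\cO)$ and the formation of sums $\sum_{i\geq0}V^i\gamma^{i}$ with $\gamma^i\in M$, and $\gamma\mapsto\gamma_0$ induces $M/VM\simeq\ft$. A linear map $\ft\to\ft'$ is the derivative of a homomorphism $\cF\to\cF'$ if and only if it sends $M(\cF)$ into $M(\cF')$. A lift $e_1,\ldots,e_d\in M$ of a basis of $\ft$ is called a $V$-basis. Every element of $M$ is then of the form $\sum V^i[a_{il}]e_l$, and $\cF$ has $p$-typical coordinates for which the columns of $A_m$ are the $(e_l)_m$.

Suppose that a subgroup $M_0\subseteq\ft^\bN$ is stable under $F$ and all Teichm\"uller elements $[a]$, and that $\gamma\mapsto\gamma_0$ maps it onto $\ft$ with kernel contained in $VM_0$. Since $FV=p$ and $[a]V=V[a^p]$, the sums $\sum V^i\gamma^i$ with $\gamma^i\in M_0$ form a Cartier module. We say that $M_0$ \emph{generates} it.

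\begin{lem}\label{det}
Let $\cF$ have dimension $d$. The componentwise products $\gamma^1\wedge\cdots\wedge\gamma^d$ with $\gamma^l\in M(\cF)$ span a subgroup $M_0$ of $(\det\ft)^\bN$ which generates the Cartier module of a formal group $\det\cF$. Its logarithm is \textup{(\ref{logdet})}.
\end{lem}
\begin{proof}
The group $M_0$ is stable under $F$ and $W(\cO)$. Put $e=e_1\wedge\cdots\wedge e_d$ for a $V$-basis $(e_l)$. We have $M(\cF)=\sum W(\cO)e_l+VM(\cF)$ and
\[
V\gamma^1\wedge\gamma^2\wedge\cdots\wedge\gamma^d=V(\gamma^1\wedge F\gamma^2\wedge\cdots\wedge F\gamma^d).
\]
Hence $M_0\subseteq W(\cO)e+VM_0$. Since $V(a)e=V(aFe)$ for $a\in W(\cO)$, each element of $M_0$ lies in $[c]e+VM_0$ for some $c\in\cO$. Its zeroth component vanishes only if $c=0$. Thus $M_0$ generates a Cartier module with $V$-basis $e$, and $e_m=\det(A_m)$.
\end{proof}

The formation of $\det\cF$ commutes with extension of $\cO$. A homomorphism $f$ of $d$-dimensional formal groups induces a homomorphism $\det f$ with derivative $\det(df)$. We identify a connected Barsotti-Tate group with its formal group and put $\det\Gamma=\det\Gamma^0$. The matrix $A_1$ represents the Verschiebung on $\Lie(\Gamma)$ modulo $p$, and the coefficient of $X^p$ in $[p]_{\det\Gamma}$ is $(1-p^{p-1})\det(A_1)$. Therefore
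\begin{equation}\label{hodge}
w=\min(1,v(\det A_1))=\min(1,w_1).
\end{equation}

The next statement combines Zink's classification by displays, his description of the universal deformation and his computation of the Cartier module of a display.

\begin{thm}[{\cite[Theorem 103, Subsection 2.2 and Proposition 90]{Zi2}}]\label{zink}
Let $k$ be perfect and let $\Gamma_k$ be a connected Barsotti-Tate group over $k$ of height $h$ and dimension $d$. Choose a $W(k)$-basis $e_1,\ldots,e_h$ of its Cartier module $M$ such that $e_{d+1},\ldots,e_h$ give a basis of $VM/pM$. Write the matrix of $F$ as $\Psi_0\,\diag(1_d,p1_{h-d})$ with $\Psi_0\in GL_h(W(k))$.

For every lift $\Gamma$ of $\Gamma_k$ to $\cO_K$, there are lifts $\tilde e_l\in M(\Gamma)$ of the $e_l$ and a $d\times(h-d)$ matrix $Y$ with entries in $\fm_K$ such that $\tilde e_l\in VM(\Gamma)$ for $l>d$ and
\[
F(\tilde e_1,\ldots,\tilde e_h)=(\tilde e_1,\ldots,\tilde e_h)\Phi,\qquad
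\Phi=\begin{pmatrix}1&[Y]\\0&1\end{pmatrix}\Psi_0\begin{pmatrix}1_d&0\\0&p1_{h-d}\end{pmatrix}.
\]
Every such matrix $Y$ arises from a lift.
\end{thm}

Here $[Y]$ is taken entrywise, and $W(k)\to W(\cO_K)$ is the map whose ghost components are the powers of the Frobenius $\sigma$ of $W(k)$. If $\Phi_i$ denotes the $i$-th ghost component of $\Phi$, then
\begin{equation}\label{ghost}
((\tilde e_1)_m,\ldots,(\tilde e_h)_m)=(1_d,0)\,\Phi_0\Phi_1\cdots\Phi_{m-1}.
\end{equation}

For the rest of this section put $\cO=\cO_\bC$ and $\fm=\fm_\bC$. Let $R=\varprojlim_{x\mapsto x^p}\cO/p$. It is a perfect valuation ring with algebraically closed fraction field $E$, and we write $v$ for its valuation too. Put $\bA=W(R)$, with Frobenius $\varphi$ and Fontaine's map $\theta:\bA\to\cO$. Let $\epsilon\in R$ be given by a compatible system $(1,\zeta_p,\zeta_{p^2},\ldots)$ of primitive roots of unity and put $\xi=\sum_{i=0}^{p-1}[\epsilon^{i/p}]$. Then $\xi$ generates $\Ker(\theta)$ and $\theta\varphi^m(\xi)=p$ for $m\geq1$. A bar denotes reduction modulo $p$; thus $v(\bar\xi)=1$. Let $\varkappa:\bA\to W(\cO)$ be the ring homomorphism with ghost components $\theta\varphi^m$. It commutes with Frobenius and sends $[a]$ to $[\theta([a])]$.

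A \emph{prewindow} is a finite free $\bA$-module $N$, with a $\varphi$-semilinear endomorphism $\varphi$ and a $\theta$-linear surjection $\pr$ onto a finite free $\cO$-module $\ft_N$, such that $N^1=\Ker(\pr)$ satisfies $\varphi(N^1)\subseteq\varphi(\xi)N$. Put $\varphi_1=\varphi(\xi)^{-1}\varphi:N^1\to N$. Morphisms are linear maps which preserve $\varphi$ and $N^1$. We can write $N=T\oplus L$ with $N^1=\xi T\oplus L$, so $\bar N^1$ is a submodule of $\bar N$.

For $x\in N$, put $\gamma(x)=(\pr\,\varphi^m(x))_{m}\in\ft_N^\bN$. Then
\begin{equation}\label{gamma}
\gamma(ax)=\varkappa(a)\gamma(x),\qquad\gamma(\varphi x)=F\gamma(x),\qquad\gamma(q)=V\gamma(\varphi_1q)\quad(q\in N^1).
\end{equation}
Hence $\gamma(N)$ generates the Cartier module of a formal group $\cF_N$ over $\cO$. It has Lie algebra $\ft_N$ and is functorial in $N$. If $P$ is a prewindow and $\ft_P$ has rank $d$, then $(\wedge^dP,\wedge^d\varphi,\wedge^d\pr)$ is a prewindow. Comparing $V$-bases gives
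\[
\cF_{\wedge^dP}=\det\cF_P.
\]

In the situation of Theorem \ref{zink}, choose a matrix $Y^\flat$ over $R$ with $\theta([Y^\flat])=Y$. Let $P=\bA^h$, let $\pr$ be given by $\theta$ on the first $d$ coordinates, and let $\varphi$ have the matrix
\begin{equation}\label{window}
\Psi\,\diag(1_d,\varphi(\xi)1_{h-d}),\qquad\Psi=\begin{pmatrix}1&[Y^\flat]\\0&1\end{pmatrix}\Psi_0\in GL_h(\bA).
\end{equation}
Then $\varphi_1:P^1\to P$ is bijective. By (\ref{ghost}), the map $\gamma$ sends the standard basis to $(\tilde e_l)$, so $\cF_P=\Gamma_\cO$.

The following lemma is a variant of Zink's construction of the formal group of a display in \cite{Zi2}; see \cite{La} for windows over $\bA$. We give a proof, because $\varphi_1$ is in general not surjective on $\wedge^dP$. For rational $s>0$, let $\varpi_s\in R$ have valuation $s$.

\begin{lem}\label{points}
For every prewindow $N$ there are isomorphisms
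\[
\cF_N(\fm^{\geq s})[p]\simeq\{q\in\varpi_s\bar N^1\mid\varphi(q)=\bar\xi^pq\},
\]
which are functorial in $N$ and compatible with varying $s$.
\end{lem}
\begin{proof}
For a nilpotent $\cO$-algebra $\cN$, let $\widehat W(\cN)$ be the group of Witt vectors over $\cN$ with finitely many non-zero entries. Cartier theory gives a functorial biadditive pairing $\widehat W(\cN)\times M(\cF)\to\cF(\cN)$ with
\[
\langle[x],\gamma\rangle=\gamma(x),\qquad\langle au,\gamma\rangle=\langle u,a\gamma\rangle\quad(a\in W(\cO)),\qquad\langle Fu,\gamma\rangle=\langle u,V\gamma\rangle.
\]
Put $I_s=[\varpi_s]\bA$. The $i$-th Witt component of an element of $\varkappa(I_s)$ has valuation at least $p^is$. Taking $\cN=\fm^{\geq s}/\fm^{\geq s'}$ and letting $s'\to\infty$, we obtain a homomorphism
\[
\ev:I_sN=I_s\otimes_\bA N\to\cF_N(\fm^{\geq s}),\qquad a\otimes x\mapsto\langle\varkappa(a),\gamma(x)\rangle.
\]
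By (\ref{gamma}), we have $\ev\circ\varphi_1=\ev$ on $I_sN^1$. Thus we get a complex
\[
\mathcal{K}_s:\qquad0\to I_sN^1\xrightarrow{1-\varphi_1}I_sN\xrightarrow{\ev}\cF_N(\fm^{\geq s})\to0.
\]
We have $\varphi_1(I_sN^1)\subseteq I_{2s}N$, and $\varkappa(a)$ reduces to $[\theta(a)]$ modulo $\fm^{\geq2s}$ for $a\in I_s$. Hence $\mathcal{K}_s/\mathcal{K}_{2s}$ is the tensor product of $0\to N^1\to N\to\ft_N\to0$ with $I_s/I_{2s}$. It is exact, since $[\varpi_s]$ acts injectively on $\ft_N$. By completeness, $\mathcal{K}_s=\varprojlim_i\mathcal{K}_s/\mathcal{K}_{2^is}$ is exact. Its first two terms are $p$-torsion free, and the snake lemma for multiplication by $p$ gives the assertion.
\end{proof}

\section{Canonical subgroups}\label{cansub}

We prove Theorem \ref{classify} and then Theorem \ref{main}. Call $H\subseteq\Gamma[p]$ \emph{large} if it has order $p^d$ and $\delta(H)=\deg(H)-(d-1)$ is positive. A large subgroup is connected, because $\deg(H)=\deg(H^0)\leq\log_p|H^0|$. So we may assume that $\Gamma$ is connected. Let $h$ be its height and put $\Lambda=\det\Gamma$.

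The torsion points of $\Gamma$ and $\Lambda$ are algebraic over $K$. Degrees and congruences of finite flat subgroups are unaffected by an extension of complete discrete valuation fields. The same will be true of the characterization of our bijection in Proposition \ref{one} (1). We may therefore assume that $k$ is perfect.

Let $P$ be the prewindow (\ref{window}) and put $N=\wedge^dP$ and $\ft=\ft_P$. The solutions of $\varphi(q)=\bar\xi^pq$ in $\bar P\otimes E$ are an $\bF_p$-form of this space, so there are $p^h$ of them. By Lemma \ref{points}, they are exactly the points of $\Gamma[p]$. Thus $H\mapsto\bar S_H=\bar P\cap EH$ is a bijection from the subgroups of $\Gamma[p]$ to the $\varphi$-stable direct summands of $\bar P$. If $|H|=p^d$, let $\nu_H\in\bar N$ be a generator of $\wedge^d\bar S_H$ and write $\varphi(\nu_H)=b_H\nu_H$.

\begin{lem}\label{quot}
Let $H\subseteq\Gamma[p]$ have order $p^d$ and put $P'=\{x\in p^{-1}P\mid\overline{px}\in\bar S_H\}$. Then $P'$ is a prewindow, the inclusion $P\to P'$ induces the isogeny $\Gamma_\cO\to\Gamma_\cO/H$, and $\deg(H)=d-v(b_H)/p$.
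\end{lem}
\begin{proof}
Write $P=S\oplus S'$ with $S$ lifting $\bar S=\bar S_H$. Then $P'=p^{-1}S\oplus S'$ is free and $\varphi$-stable. Put $\psi=\varphi_1^{-1}:P\to P^1\subseteq P$, so that $\psi\varphi=\xi$. On $\bar P\otimes E$ we have $\psi=\bar\xi\varphi^{-1}$. Hence $\psi$ preserves $\bar S$ and is injective on $\bar S$ and on $\bar P/\bar S$. It follows that $\psi$ preserves $P'$ and is injective on $P'/pP'$, which is an extension of these two modules.

The module $\ft'=P'/\psi(P')$ is therefore $p$-torsion free. It is killed by $\xi=\psi\varphi$, so it is finite free over $\cO$. This makes $P'$ a prewindow. The snake lemma gives an exact sequence
\[
0\to\ft\to\ft'\to\bar S/\psi(\bar S)\to0.
\]
By $\psi\varphi=\bar\xi$, the determinant of $\psi$ on $\bar S$ has valuation $d-v(b_H)/p$. So the induced homomorphism $f:\Gamma_\cO\to\cF_{P'}$ satisfies $v(\det df)=d-v(b_H)/p$.

The morphism $p:P'\to P$ gives $g$ with $gf=p$. Thus $f$ is a homomorphism with finite kernel between formal groups of the same dimension. Such a homomorphism is an isogeny with finite flat kernel (\cite[Kapitel V]{Zi1}). By Lemma \ref{points}, the points of $\Ker(f)$ are the points of $\Gamma[p]$ lying in $\Ker(\bar P\to\bar P')=\bar S$. Hence $\Ker(f)=H$ and $\deg(H)=v(\det df)$.
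\end{proof}

In particular, $H$ is large if and only if $v(b_H)<p$, and then $v(b_H)=p(1-\delta(H))$.

\begin{lem}\label{plucker}
Let $q\in\bar N\otimes E$ be a non-zero solution of $\varphi(q)=\bar\xi^pq$. Write $q=y\nu$ with $y\in E$ and $\nu\in\bar N$ primitive, so that $\varphi(\nu)=b\nu$ with $b=\bar\xi^py^{1-p}$. Then $q$ is a point of $\Lambda[p]$ if and only if $v(b)<p$. In this case the point has valuation $(1-v(b)/p)/(p-1)$, and $\nu$ is a decomposable vector.
\end{lem}
\begin{proof}
Give the basis vector $e_l$ of $\bar P$ weight $0$ if $l\leq d$ and weight $1$ otherwise. For $x$ in a tensor product of exterior powers of $\bar P\otimes E$, let $x_j$ be its component of weight $j$, and let $v(x)$ be the least valuation of its coordinates. Since $\Psi$ is invertible, (\ref{window}) gives
\begin{equation}\label{weight}
v(\varphi x)=p\min_j\,(j+v(x_j)).
\end{equation}

The condition $v(b)<p$ is equivalent to $v(y)>0$, which is necessary by Lemma \ref{points}. Assume it. By (\ref{weight}), we have $\min_j(j+v(q_j))=1+v(y)/p$. For $j\geq1$, we have $j+v(q_j)\geq1+v(y)$, so $v(q_0)=1+v(y)/p$. Now $\bar N^1$ consists of the $x\in\bar N$ with $v(x_0)\geq1$. Thus $q\in\varpi_s\bar N^1$ if and only if $s\leq v(y)/p$. So $q$ is a point of $\Lambda[p]$ of valuation $v(y)/p=(1-v(b)/p)/(p-1)$.

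Let $\iota_l$ be the contraction with the $l$-th dual basis vector, and consider the quadratic map
\[
\Omega(x)=\sum_l(e_l\wedge x)\otimes\iota_l(x)\in\wedge^{d+1}\bar P\otimes\wedge^{d-1}\bar P.
\]
Its coordinates are the Pl\"ucker quadrics. It is $GL_h$-equivariant and defined over $\bF_p$, so it commutes with $\varphi$. Over $E[\varepsilon]/(\varepsilon^2)$, the vector $e_1\wedge\cdots\wedge e_d+\varepsilon x_1$ is decomposable for every $x_1$ of weight one. Therefore $\Omega(\nu)$ has no component of weight $0$ or $1$. If $\Omega(\nu)\neq0$, then (\ref{weight}) yields
\[
2v(b)+v(\Omega(\nu))=v(\varphi\,\Omega(\nu))\geq2p+p\,v(\Omega(\nu)).
\]
This is impossible, as $v(b)<p$ and $v(\Omega(\nu))\geq0$.
\end{proof}

The next proposition contains the level one case of Theorem \ref{classify} and the means to iterate it.

\begin{prop}\label{one}
For a large subgroup $H$, let $f:\Gamma\to\Gamma'=\Gamma/H$ be the quotient map, let $g:\Gamma'\to\Gamma$ satisfy $gf=p$, and put $\Lambda'=\det\Gamma'$.
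\begin{enumerate}
\item There is a homomorphism $\rho:\Lambda\to\Lambda'$ with derivative $p^{1-d}\det(df)$. Its kernel $Z_H$ has order $p$, and the non-zero points of $Z_H$ have valuation $\delta(H)/(p-1)$. The power series $\rho$ is a unit times $\prod_{z\in Z_H}(X-z)$.
\item The map $H\mapsto Z_H$ is a bijection from the large subgroups of $\Gamma$ to the subgroups of order $p$ of $\Lambda$.
\item Let $H'$ be a large subgroup of $\Gamma'$. Then $g$ is injective on $H'$ if and only if $\det g$ is injective on $Z_{H'}$.
\item The intersection of two large subgroups has index at most $p$ in each, and $\dim_{\bF_p}\Lambda[p]\leq\max(d,h-d)+1$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Keep the notation of Lemma \ref{quot}, and put $\delta=\delta(H)$, $\nu=\nu_H$ and $N'=\wedge^dP'$. Inside $N[1/p]$, consider
\[
N^+=N+p^{d-1}N'=N+p^{-1}\wedge^dS.
\]
This module is free and $\varphi$-stable, and $pN^+$ is the inverse image of $R\nu$ in $N$. Since $\delta>0$, we have
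\[
\pr(N^+)=p^{d-1}\det\ft'=p^{-\delta}\det\ft,
\]
where $p^\delta$ denotes an element of valuation $\delta$.

We claim that $N^+$ is a prewindow. The surjection $R\nu\simeq N^+/N\to p^{-\delta}\det\ft/\det\ft$ has kernel $\varpi_\delta R\nu$. So if $x\in N^+$ and $\pr(x)=0$, then $px\in N^1$ and $\overline{px}\in\varpi_\delta R\nu$. It follows that
\[
\overline{\varphi_1(px)}\in\bar\xi^{-p}\varpi_\delta^p\,b_HR\nu=R\nu.
\]
Thus $\varphi_1(x)\in N^+$, which proves the claim.

The morphism $p^{d-1}:N'\to N^+$ is an isomorphism on Lie algebras, so it induces $\Lambda'\simeq\cF_{N^+}$. The inclusion $N\to N^+$ now gives $\rho$ over $\cO$, with the required derivative. A homomorphism is determined by its derivative and the two logarithms, so $\rho$ is defined over the field of definition of $H$. Comparing derivatives, we get
\begin{equation}\label{factor}
(\det g)\circ\rho=p.
\end{equation}
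Since $\Ker(\bar N\to\bar N^+)=R\nu$, Lemma \ref{points} shows that $Z_H=\Lambda[p]\cap R\nu$. The line $E\nu$ contains $p$ solutions of $\varphi(q)=\bar\xi^pq$. By Lemma \ref{plucker}, they lie in $\Lambda[p]$ and the non-zero ones have valuation $\delta/(p-1)$. Finally, $\rho/\prod_{z\in Z_H}(X-z)$ has integral coefficients, and its constant term has valuation $\delta-\delta=0$.

(2) Let $q=y\nu$ generate a subgroup $Z$ of order $p$. By Lemma \ref{plucker}, $\nu$ generates $\wedge^d\bar S$ for a unique direct summand $\bar S$ of rank $d$. This summand is $\varphi$-stable, so $\bar S=\bar S_H$ for a unique $H$. As $v(b_H)<p$, this $H$ is large, and it is the only large subgroup with $Z_H=Z$.

(3) The map $\varphi_1$ of $P'$ is bijective, so its $\varphi$ has a matrix $\Psi'\diag(1_d,\varphi(\xi)1_{h-d})$ with $\Psi'$ invertible. This is all we used about $P$, and so the above applies to $P'$. On $p$-torsion, $g$ and $\det g$ are induced by a linear map $\bar g:\bar P'\to\bar P$ and by $\wedge^d\bar g$. Both conditions say that $(\wedge^d\bar g)(\nu_{H'})\neq0$.

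(4) All elements of $\Lambda[p]\subseteq\bar N$ are decomposable. If a sum of two non-zero decomposable vectors is decomposable, the corresponding $d$-dimensional subspaces meet in dimension at least $d-1$. This gives the first assertion. A family of subspaces which meet pairwise in this way either contains a common subspace of dimension $d-1$, or lies in a common subspace of dimension $d+1$. So the $E$-span of $\Lambda[p]$ has dimension at most $\max(h-d+1,d+1)$. Since $\Lambda[p]$ lies in an $\bF_p$-form of $\bar N\otimes E$, this dimension equals $\dim_{\bF_p}\Lambda[p]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classify}]
By Proposition \ref{one} (1), the map $\rho$ identifies $\Lambda'$ with $\Lambda/Z_H$. It is surjective on $\fm_{\Kbar}$, and $v(\rho(x))$ is the sum of the valuations of the points of the coset of $x$ modulo $Z_H$. Applying Proposition \ref{one} (2) successively to $\Gamma$, $\Gamma/H_1$, $\Gamma/H_2$ and so on, we obtain the bijection and (1). The bijection is Galois equivariant because $\rho$ is characterized by its derivative.

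The group $H_n$ is isomorphic to $(\bZ/p^n\bZ)^d$ if and only if $p:H_{i+1}/H_i\to H_i/H_{i-1}$ is injective for $1\leq i<n$. Likewise, $Z_n$ is cyclic if and only if all the maps $p:Z_{i+1}/Z_i\to Z_i/Z_{i-1}$ are injective. By (\ref{factor}), these maps are the restrictions of $g:\Gamma/H_i\to\Gamma/H_{i-1}$ and of $\det g$. So (2) follows from Proposition \ref{one} (3).

For (3), let $f:\Gamma/H_{i-1}\to\Gamma/H_i$ be the quotient map. The valuations of the $d$ elementary divisors of $df$ are at most $1$ and add up to $d-1+\delta_i$. Hence $df\equiv0$ modulo $p^{\delta_i}$. Over an $\bF_p$-algebra, a homomorphism of formal Lie groups with zero derivative factors through the Frobenius. Both have degree $p^d$ here, so $f$ is identified with the Frobenius modulo $p^{\delta_i}$. Composing these identifications gives (3).
\end{proof}

\begin{rmk}
Suppose that the Verschiebung on $\Lie(\Gamma_k)$ has corank at most one. Then every $H\subseteq\Gamma[p]$ with special fiber $\Ker(F)$ is large. Indeed, $g$ lifts the Verschiebung, so $df=p(dg)^{-1}$ has $d-1$ elementary divisors of valuation $1$, and the remaining one is not a unit. For such $\Gamma$, Theorem \ref{classify} therefore classifies all the lifts of $\Ker(F)\subset\cdots\subset\Ker(F^n)$ whose successive quotients are killed by $p$.
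\end{rmk}

\begin{proof}[Proof of Theorem \ref{main}]
The set of semi-canonical subgroups is Galois stable and does not change when $K$ is extended. The assertions on fields of definition thus follow from the count. For the rest, we may assume $\cG=\Gamma[p^n]$. Put
\[
s_i=(p^{1-i}-w)/(p-1)\qquad(0\leq i\leq n).
\]
These numbers are positive, and $s_{i-1}=w+ps_i$.

Let $x\in\Lambda(\fm_{\Kbar})$ have order $p^n$ and put $x_i=[p^{n-i}](x)$. All the generators of a cyclic subgroup have the same valuation. So the Frobenius chain attached to the group generated by $x$ has $\delta_i=p^{i-1}(p-1)v(x_i)$. By Theorem \ref{classify}, the semi-canonical subgroups correspond bijectively to the cyclic groups generated by those $x$ for which
\begin{equation}\label{ineq}
v(x_i)\geq s_i\qquad(1\leq i\leq n).
\end{equation}

Write $[p](X)=\sum c_lX^l$ and put $\mu_i=\min_l(v(c_l)+ls_i)$. Then $[p]$ maps $\fm_{\Kbar}^{\geq s_i}$ onto $\fm_{\Kbar}^{\geq\mu_i}$. Its zeros are simple, so the order of its kernel on this disc is the largest $l$ attaining the minimum. This order is a power $p^{r_i}$ of $p$. Hence $r_i$ is the largest $j$ at which $w_j+p^js_i$ is minimal, and $r_n=r$.

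We have $w_0=1$, and $w_1=w$ by (\ref{hodge}). Since $w+ps_i\leq1+s_i$, we get $r_i\geq1$ and $\mu_i\leq s_{i-1}$. The upper bound for $r$ is Proposition \ref{one} (4). Moreover, $r_i=1$ if and only if $w_j+p^js_i>w+ps_i$ for all $j\geq2$. For $i=n$ this is (\ref{crit}). For any $i$, it holds when $p(p-1)s_i>w$, that is, when $w<1/(p^{i-2}(p+1))$. As $p+1<p^2$, we conclude that $r_i=1$ for $i<n$.

We can now choose $x_1\neq0$, $x_2,\ldots,x_n$ in turn. There are $(p^{r_1}-1)p^{r_2+\cdots+r_n}$ points $x$ of order $p^n$ satisfying (\ref{ineq}). Dividing by $p^{n-1}(p-1)$ gives the number in (2). This proves existence and the criterion in (3).

Suppose $r=1$. Then $\mu_i=s_{i-1}$ for all $i$. For $i=1$ the minimum is also attained at $l=1$, so $v(x_1)=s_1$. For $i\geq2$, the inequality $v(x_i)>s_i$ would imply $v(x_{i-1})>s_{i-1}$. Hence all the inequalities (\ref{ineq}) are equalities, and equality holds in (b).

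It remains to check (a)--(e) in general. Part (a) follows from Theorem \ref{classify} (3), and (b) from $\deg(\cG)=nd$. For (c), the group $C^\bot$ is free of rank $h-d$, and $C^\bot[p^i]=(\cG[p^i]/C[p^i])^\vee$. Hence
\[
\deg(C^\bot[p^i]/C^\bot[p^{i-1}])=h-2d+\deg(C[p^i]/C[p^{i-1}])\geq h-d-p^{i-1}w.
\]

For (d), recall how the canonical subgroup $C_i$ is defined when $w<1/(p^{i-2}(p+1))$. The group $p^{-1}C_{i-1}/C_{i-1}$ has Hodge height $p^{i-1}w$, and $C_i/C_{i-1}$ is its unique subgroup which agrees with $\Ker(F)$ modulo $p^{1-p^{i-1}w}$ (\cite[Section 4]{Ha1}, \cite[Theorem 3.5]{Ha2}). By Theorem \ref{classify} (3) and induction on $i$, we get $C[p^i]=C_i$.

For (e), both $C$ and $C^\bot$ are semi-canonical by (c). By (d), they give large subgroups of $\Gamma/C_{n-1}$. So $C/(C\cap C^\bot)$ has order at most $p$, by Proposition \ref{one} (4). It carries a non-degenerate alternating pairing, and hence it is trivial.
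\end{proof}

\section{Optimality of the bound}\label{optimal}

We prove Theorem \ref{sharp}, beginning with $(h,d)=(4,2)$. Let $k$ be an algebraic closure of the rational function field $\bF_p(t)$ and put $K_0=W(k)[1/p]$. Let $D$ be the isocrystal with basis $b_1,b_2,Fb_1,Fb_2$ and $F^2b_l=pb_l$. Put $V=pF^{-1}$ and
\[
e_1=b_1+[t]b_2,\qquad e_2=Fb_2,\qquad e_3=Ve_1,\qquad e_4=Ve_2.
\]
Then $Fe_1=\lambda e_2+e_3$ and $Fe_2=e_4$, where $\lambda=[t^p]-[t^{1/p}]$ is a unit. The lattice $M$ spanned by the $e_l$ is the Cartier module of a Barsotti-Tate group $\Gamma_k$ of height $4$ and slope $1/2$. The module of $\Gamma_k/\Ker(F^j)$ is $V^{-j}M$, with basis $(V^{-j}e_l)$.

By a \emph{group of type $j$} we mean a lift of $\Gamma_k/\Ker(F^j)$ to the integers of a finite extension of $K_0$. Theorem \ref{zink} describes it by a matrix $Y$, and in (\ref{ghost}) we have
\[
Y=\begin{pmatrix}\alpha&\eta\\\tau&\beta\end{pmatrix},\qquad
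\Phi_i=\begin{pmatrix}B_i&p\\1&0\end{pmatrix},\qquad
B_i=\begin{pmatrix}\alpha^{p^i}&\eta^{p^i}\\\sigma^{i+j}(\lambda)+\tau^{p^i}&\beta^{p^i}\end{pmatrix}.
\]
Hence $A_0=1$, $A_1=B_0$ and $A_{m+1}=A_mB_m+pA_{m-1}$.

Let $\bL_0$ and $\bL_1$ be the $\cO_\bC$-submodules of $D\otimes_{K_0}\bC$ with bases $(b_1,b_2)$ and $(p^{-1/2}Fb_1,p^{-1/2}Fb_2)$. We read their indices modulo $2$ and put $\bL=\bL_0\oplus\bL_1$. For $i\in\bZ$, let $x_i=(1,[t^{p^i}])$ and $y_i=(0,1)$ in $\bL_i$. Then
\begin{equation}\label{bases}
F^i(e_1,e_2,e_3,e_4)=p^{i/2}(x_i,\ p^{1/2}y_{i+1},\ p^{1/2}x_{i-1},\ py_i).
\end{equation}
In this section a bar denotes reduction modulo $\fm_\bC$. For a subspace $U$ of $D\otimes\bC$, we write $\bar U$ for the image of $U\cap\bL$ in $\bar\bL$. A plane in $\bar\bL$ is \emph{split} if it is the sum of a line in $\bar\bL_0$ and a line in $\bar\bL_1$.

We need an explicit form of the crystalline period map of \cite[Chapter 5]{RZ}. Let $\Gamma$ be of type $j$. Let $\iota:V^{-j}M\to M(\Gamma)$ be the $W(k)$-linear section given by the $\tilde e_l$, and define linear maps
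\[
\pi_m:D\to\Lie(\Gamma)[1/p],\qquad\pi_m(x)=\iota(F^{-m}x)_m.
\]
We extend them to $D\otimes\bC$. By (\ref{ghost}), we have $\pi_m=\pi_0g_0g_1\cdots g_{m-1}$. Here $g_i$ has the matrix $\left(\begin{smallmatrix}1&Y^{(p^i)}\\0&1\end{smallmatrix}\right)$ in the basis $(F^iV^{-j}e_l)$, the power of $Y$ being taken entrywise. In other words, for $l=i+j$, the map $g_i$ fixes $x_l$ and $y_{l+1}$, and
\begin{equation}\label{gi}
\begin{split}
g_i(x_{l-1})&=x_{l-1}+p^{-1/2}\alpha^{p^i}x_l+\tau^{p^i}y_{l+1},\\
g_i(y_l)&=y_l+p^{-1}\eta^{p^i}x_l+p^{-1/2}\beta^{p^i}y_{l+1}.
\end{split}
\end{equation}
These four vectors form a basis of $\bL$, so $g_i\to1$ and the limit $\pi=\lim\pi_m$ exists. Its kernel is a plane $U(\Gamma)$. Note that $\Ker(\pi_0)=\langle x_{j-1},y_j\rangle$.

\begin{lem}\label{period}
Let $\Gamma$ be a group of type $j$.
\begin{enumerate}
\item If a finite subgroup $H$ has special fiber $\Ker(F^i)$, then the group $\Gamma/H$ of type $j+i$ satisfies $U(\Gamma/H)=U(\Gamma)$.
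\item For some $i\geq0$, there is such an $H$ for which $\det(\Gamma/H)$ has no non-zero torsion point.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $f:\Gamma\to\Gamma'=\Gamma/H$ be defined over $\cO_L$, and let $\iota',\pi'_m$ be the maps attached to $\Gamma'$. The isogeny $f$ induces the identity of $D$, so $f\iota-\iota'$ sends $V^{-j}M$ into the kernel of $M(\Gamma')\to M(\Gamma'_k)$. An element of this kernel is a sum $\sum V^u[a_{ul}]\tilde e'_l$ with $a_{ul}\in\fm_L$. Its $m$-th component has valuation at least $\min_{u\leq m}(u+p^{m-u}/e_L)\geq m-O(1)$, where $e_L$ is the ramification index of $L$. On the other hand, $p^{m/2}F^{-m}x$ is bounded for each $x\in D$. Hence $df\circ\pi_m-\pi'_m$ tends to zero. As $df$ is invertible over $L$, the two kernels agree.

(2) The columns of $A_m$ are $\pi_m(F^mV^{-j}e_l)$ for $l=1,2$. The $\pi_m$ are bounded, so (\ref{bases}) gives $v(\det A_m)\geq m-O(1)$. Thus (\ref{logdet}) has bounded coefficients in a discretely valued field, and it has finitely many zeros in $\fm_\bC$. These zeros form the torsion subgroup $Z$ of $\Lambda=\det\Gamma$. Apply Theorem \ref{classify} to a maximal chain of subgroups of $Z$. It gives a subgroup $H$ lifting some $\Ker(F^i)$, and $\det(\Gamma/H)\simeq\Lambda/Z$ is torsion-free.
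\end{proof}

\begin{lem}\label{terminal}
Let $\Gamma$ be a group of type $j$ such that $\det\Gamma$ has no non-zero torsion point. If $\overline{U(\Gamma)}$ is split, then it contains $\bar x_{j-1}$.
\end{lem}
\begin{proof}
The series (\ref{logdet}) has no zero in $\fm_\bC$ other than $0$. By its Newton polygon, $p^m$ divides $\det(A_m)$ for all $m$. We use this for
\[
A_1=B_0,\qquad A_2=B_0B_1+p,\qquad A_3=B_0B_1B_2+p(B_0+B_2).
\]
All congruences below are modulo $p$. The entries of $B_{i+1}$ are congruent to the $p$-th powers of those of $B_i$. For $2\times2$ matrices, we have $\det(X+X')=\det X+\tr(X^*X')+\det X'$, where $X^*$ is the adjugate.

The case $m=1$ gives $\det B_i\equiv0$ for all $i$. The case $m=2$ then gives $\tr(B_iB_{i+1})\equiv0$ for all $i$. Next,
\begin{align*}
\det A_3={}&\det(B_0B_1B_2)+p\det(B_0)\tr(B_1B_2)\\
&+p\det(B_2)\tr(B_0B_1)+p^2\det(B_0+B_2),
\end{align*}
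so the case $m=3$ gives $\tr(B_0^*B_2)\equiv0$. In terms of the unit $u=\sigma^j(\lambda)+\tau$, these congruences read
\begin{gather*}
\alpha\beta\equiv\eta u,\qquad\alpha^{p+1}+\beta^{p+1}+\eta u^p+u\eta^p\equiv0,\\
\beta\alpha^{p^2}+\alpha\beta^{p^2}-\eta u^{p^2}-u\eta^{p^2}\equiv0.
\end{gather*}
Substituting the first into the third yields
\[
\eta u\,(\alpha^{p^2-1}+\beta^{p^2-1}-u^{p^2-1}-\eta^{p^2-1})\equiv0.
\]
The last factor is a unit, so $\eta\equiv0$. Then $\alpha\beta\equiv0$ and $\alpha^{p+1}+\beta^{p+1}\equiv0$. One of $\alpha,\beta$ has valuation at least $1/2$, and hence both have valuation at least $1/(p+1)$.

Since $p/(p+1)>1/2$, formula (\ref{gi}) shows that $g_i$ preserves $\bL$ and acts trivially on $\bar\bL$ for $i\geq1$. Therefore $U(\Gamma)$ has the same reduction as $\Ker(\pi_1)$, which is spanned by
\[
x_{j-1}-p^{-1/2}\alpha x_j-\tau y_{j+1}\quad\text{and}\quad y_j-p^{-1}\eta x_j-p^{-1/2}\beta y_{j+1}.
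\]
Up to sign, the exterior product of these vectors has coordinates $p^{-1/2}\alpha$ and $p^{-1/2}\beta$ in $\wedge^2\bL_j$ and $\wedge^2\bL_{j+1}$. Its other four coordinates are $1$, $\tau$, $\eta/p$ and $(\alpha\beta-\tau\eta)/p$, which are integral. If the reduction is split, the first two coordinates have valuation strictly larger than the minimum over all six. Hence $v(\alpha)>1/2$, and the first vector reduces to $\bar x_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\Gamma$ be the group of type $0$ with $\alpha=\beta=\tau=0$ and $v(\eta)=w$. Since $\det A_1=-\eta\lambda$, its Hodge height is $w$. Let $m\geq0$ be the least integer with $p^mw\geq1$. We claim that, after multiplying $\eta$ by a suitable unit,
\begin{equation}\label{claim}
\overline{U(\Gamma)}\text{ is split and contains no }\bar x_i\text{ with }i\geq m.
\end{equation}

Put $c_i=\eta^{p^i}/p$ and $U_i=\Ker(\pi_i)$, so that $U_0=\langle x_{-1},y_0\rangle$ and $U_{i+1}=g_i^{-1}U_i$. The map $g_i$ is the identity on $\bL_{i+1}$, fixes $x_i$, and sends $y_i$ to $y_i+c_ix_i$. So each $U_i$ is the sum of a line in $\bL_0\otimes\bC$ and a line in $\bL_1\otimes\bC$.

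A line in $\bL_i\otimes\bC$ which does not reduce to $k\bar x_i$ is spanned by a vector $y_i+ax_i$ with $a\in\cO_\bC$. The map $g_i^{-1}$ sends this vector to $y_i+(a-c_i)x_i$. For $i<m$ we have $v(c_i)<0$, and the new line reduces to $k\bar x_i$. The elements $t^{p^i}$ are distinct, so induction gives
\[
\bar U_i=\langle\bar x_{i-1},\bar x_{i-2}\rangle\qquad(1\leq i\leq m).
\]
If $p^mw>1$, then $m\geq1$ and $g_i$ acts trivially on $\bar\bL$ for all $i\geq m$. Thus $\overline{U(\Gamma)}=\bar U_m$, and (\ref{claim}) holds. If $p^mw=1$, then
\[
\overline{U(\Gamma)}=\bar U_{m+1}=\langle\bar x_{m-1},\ \bar y_m+(\bar a-\bar c_m)\bar x_m\rangle.
\]
Here $\bar y_m+\bar a\bar x_m$ spans $k\bar x_{m-2}$, or $k\bar y_0$ if $m=0$, so $\bar a$ does not depend on $\eta$. Multiplying $\eta$ by a unit, we can give $\bar c_m$ any value in $k^\times$. We choose it so that the second line is spanned by $(1,0)$. This proves (\ref{claim}).

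Now suppose that a finite subgroup of $\Gamma$ has special fiber $\Ker(F^n)$. Applying Lemma \ref{period} to it and to the quotient, we obtain a group $\Gamma'$ of some type $j\geq n$, with torsion-free determinant and $U(\Gamma')=U(\Gamma)$. By Lemma \ref{terminal} and (\ref{claim}), we have $j-1<m$. Hence $n-1<m$, that is, $p^{n-1}w<1$. This settles the case $(h,d)=(4,2)$.

In general, take $\Gamma\times\mu_{p^\infty}^{d-2}\times(\bQ_p/\bZ_p)^{h-d-2}$, which also has Hodge height $w$. Let $H$ be a finite subgroup with special fiber $\Ker(F^n)$, and let $H^\mu$ be its multiplicative part. Since $\Gamma^\vee$ is connected, the projection $H\to\Gamma$ factors through $H/H^\mu$. On special fibers, $H/H^\mu\to\Gamma$ is the inclusion of $\Ker(F^n)$ in $\Gamma_k$. By Nakayama's lemma it is a closed immersion, and the previous case gives $w<1/p^{n-1}$.
\end{proof}

\end{document}
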